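\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[Algebraic Approximation of Three-Dimensional Tori]
{Algebraic Approximation of Three-Dimensional Tori and Their Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Kodaira's problem and complex tori}

\noindent
Kodaira's problem is to decide which compact K\"ahler manifolds have
arbitrarily small deformations that are projective. All surfaces do
\cite{Kod63}, and so do all threefolds \cite{Lin17}, whereas Voisin
\cite{Voi04} found counter-examples in every dimension $\geq 4$.

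\medskip\noindent
In \cite{DEP05} Demailly, Eckl and Peternell tested the problem on
sixfolds built from a $3$-dimensional complex torus and three line
bundles on it. A non-algebraic torus admitting no deformation on which
the three Chern classes stay of type $(1,1)$ would have led to a
counter-example. Their main theorem excludes this: a $3$-dimensional
torus with three independent N\'eron-Severi classes is always a limit of
abelian varieties carrying the same classes.

\medskip\noindent
Their proof (we refer to the arXiv version throughout) is the only
earlier one known to us. It studies the period equations in a family
over the Grassmannian $G(3,15)$. Gr\"obner basis computations in Macaulay2
show that the general fiber has degree $2$. The finite fibers over
rational points are then treated using the algebraicity of tori with
maximal Picard number, and the other fibers by applying Hironaka's
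theorem to a rational map into a Hilbert scheme.

\medskip\noindent
The next section gives a proof by linear algebra. We replace the complex
structure by a nearby \emph{rational} matrix which is still skew with
respect to the given classes, and distinguish whether or not this matrix
has a multiple eigenvalue. The number of classes plays no role, so the
whole N\'eron-Severi group can be preserved. The last section, which is
not needed for the proof, shows that this stronger statement fails in
dimension $4$.

\medskip\noindent
Three ingredients are borrowed. Rational approximation in a Lie algebra
is the classical device for producing points with complex multiplication
in families of abelian varieties, cf.\ Mumford \cite{Mum69}. The
isotropy of the invariant subspace belonging to a half plane is a
standard property of Hamiltonian matrices, cf.\ \cite{BKM05}. The
isotropy of the cyclic subspaces of the square of such a matrix is known
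in numerical linear algebra, see Mehrmann and Watkins \cite{MW01}. What
we need of these facts is proved below.

\section{Line bundles and isotropic subspaces}

\noindent
For $\tau\in M_g(\CC)$ with $\det(\mathrm{Im}\,\tau)\neq 0$ let $X_\tau$
be the complex torus with period matrix $(\tau,\mathbf 1_g)$, and let
\[ L(\tau)=\{(x,-\tau x) : x\in\CC^g\}\subset\CC^{2g} \]
be the kernel of this matrix. The condition on $\mathrm{Im}\,\tau$ is
open, and it says that $\CC^{2g}=L(\tau)\oplus\overline{L(\tau)}$. The
map $\tau\mapsto L(\tau)$ is a standard chart of the Grassmannian
$G(g,2g)$: the span of the columns of $\binom{P}{Q}$, with $P$ an
invertible $g\times g$ matrix, corresponds to $\tau=-QP^{-1}$.

\medskip\noindent
Regard an integral alternating matrix
$E=\left(\begin{smallmatrix}A&B\\-{}^tB&C\end{smallmatrix}\right)$
as a $\CC$-bilinear form on $\CC^{2g}$. It belongs to $NS(X_\tau)$, that
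is, it has type $(1,1)$, exactly when
\[ A-B\tau+{}^t\tau\,{}^tB+{}^t\tau\,C\tau=0, \]
see \cite[p.~10]{BL99}. The left hand side is the matrix of the
restriction of $E$ to $L(\tau)$. Thus
\begin{equation}\label{NS}
 E\in NS(X_\tau)\iff E(x,y)=0\ \text{ for all } x,y\in L(\tau).
\end{equation}

\begin{thm}\label{main}
Let $X=X_\tau$ be a complex torus of dimension $3$. There are complex
tori $X_n=X_{\tau_n}$ with the following properties:
\begin{itemize}
\item[(i)] $\tau_n\to\tau$ as $n\to\infty$,
\item[(ii)] $NS(X)\subset NS(X_n)$,
\item[(iii)] $X_n$ is an abelian variety, isogenous to the cube of an
elliptic curve with complex multiplication.
\end{itemize}
\end{thm}

\noindent
This contains \cite[Theorem~4]{DEP05}, where (ii) is asserted for a given
rank $3$ subgroup of $NS(X)$ and the $X_n$ are asserted to be abelian
varieties.

\medskip\noindent
Put $L=L(\tau)$. Call a subspace of $\CC^6$ \emph{isotropic} if every
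$E\in NS(X)$ restricts to zero on it. We first check that it is enough to
prove the following statement.
\begin{itemize}
\item[$(\ast)$] \emph{Every neighborhood of $L$ in $G(3,6)$ contains an
isotropic subspace having a basis in $K^6$, for some imaginary quadratic
field $K\subset\CC$.}
\end{itemize}
Indeed, $(\ast)$ and \eqref{NS} give a sequence $(\tau_n)$ satisfying (i)
and (ii), where each $\tau_n=-QP^{-1}$ has its entries in a field
$\Q(\sqrt{-d})$, with $d$ a positive integer depending on $n$. Choose an
integer $m>0$ such that $m\tau_n$ has entries in $\Z[\sqrt{-d}]$.
Multiplication by $m$ on $\CC^3$ induces an isogeny
$X_n\to(\CC/\Z[\sqrt{-d}])^3$, and the pull-back of a polarization by an
isogeny is a polarization. This is (iii).

\medskip\noindent
To prove $(\ast)$, consider the real vector space
\[ \fg=\{\varphi\in M_6(\R) :
   E(\varphi x,y)=-E(x,\varphi y)
   \text{ for all } E\in NS(X),\ x,y\in\CC^6\}. \]
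It is defined by linear equations with integral coefficients, so it has a
rational basis, and \emph{the rational matrices are dense in $\fg$}.

\medskip\noindent
Let $J$ act as $i$ on $L$ and as $-i$ on $\overline L$. It commutes with
complex conjugation, hence is a real matrix. Moreover $J\in\fg$. In fact,
$L$ is isotropic by \eqref{NS}, and so is $\overline L$ since the forms
$E$ are real. Therefore both terms of $E(Jx,y)+E(x,Jy)$ vanish if $x,y$
both lie in $L$ or both in $\overline L$. If one lies in $L$ and the other
in $\overline L$, the two terms cancel.

\medskip\noindent
Now let $\varphi\in\fg$ have no real eigenvalue, as is the case near $J$.
Three of its eigenvalues $\lambda_1,\lambda_2,\lambda_3$, counted with
multiplicity, lie in the upper half plane. Set
\[ q(t)=(t-\lambda_1)(t-\lambda_2)(t-\lambda_3),\qquad
   L_\varphi=\ker q(\varphi). \]
Then $L_\varphi$ is the sum of the generalized eigenspaces of the
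$\lambda_j$ and has dimension $3$. The matrix $q(\varphi)$ is continuous
in $\varphi$ and has constant rank, so $L_\varphi$ is continuous in
$\varphi$. As $L_J=L$, we see that $L$ is a limit of subspaces
$L_\varphi$ with $\varphi\in\fg$ rational. Hence the next lemma proves
$(\ast)$, and with it the theorem.

\begin{lem}\label{key}
Let $\varphi\in\fg$ be a rational matrix without real eigenvalues. Then
there is an imaginary quadratic field $K$ such that $L_\varphi$ is a
limit in $G(3,6)$ of isotropic subspaces having a basis in $K^6$.
\end{lem}

\begin{proof}
\emph{First case: $\lambda_1,\lambda_2,\lambda_3$ are distinct.}
For every $w\in\CC^6$ the subspace
\[ S(w)=\langle w,\ \varphi^2w,\ \varphi^4w\rangle \]
is isotropic. Indeed, moving factors $\varphi$ from one argument of
$E\in NS(X)$ to the other gives
\[ E(\varphi^{2a}w,\varphi^{2b}w)
   =\pm E(\varphi^{a+b}w,\varphi^{a+b}w)=0. \]
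Let $z=z_1+z_2+z_3$, where $z_j$ is an eigenvector for $\lambda_j$. The
squares $\lambda_j^2$ are distinct, because the $\lambda_j$ are distinct
and lie in the upper half plane. By Vandermonde's determinant,
$S(z)=L_\varphi$. Take $K=\Q(i)$ and let $w\in K^6$ tend to $z$. The
vectors $w,\varphi^2w,\varphi^4w$ lie in $K^6$ and tend to a basis of
$L_\varphi$. So they are eventually independent, and $S(w)\to L_\varphi$.

\medskip\noindent
\emph{Second case: $q$ has a multiple root $\lambda$.}
The minimal polynomial of $\lambda$ over $\Q$ divides the characteristic
polynomial of $\varphi$ at least twice, so its degree is at most $3$. It
has no real root, so its degree is even. Hence $K=\Q(\lambda)$ is
imaginary quadratic.

The space $L_\varphi$ is isotropic. For if $x,y\in L_\varphi$ and
$E\in NS(X)$, then
\[ E(x,q(-\varphi)y)=E(q(\varphi)x,y)=0, \]
and $q(-\varphi)$ maps $L_\varphi$ onto itself, since its eigenvalues
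$q(-\lambda_j)$ there are nonzero.

The subspace $\ker(\varphi-\lambda)^2$ of $L_\varphi$ has dimension at
least $2$ and is defined by equations over $K$. Therefore $L_\varphi$ has
a basis $u,v,z$ with $u,v\in K^6$. By isotropy, $z$ lies in
\[ W=\{w\in\CC^6 : E(u,w)=E(v,w)=0\text{ for all }E\in NS(X)\}. \]
These are linear equations over $K$, and $K$ is dense in $\CC$. So we
may let $w\in W\cap K^6$ tend to $z$. The subspaces $\langle u,v,w\rangle$
are isotropic and tend to $L_\varphi$.
\end{proof}

\noindent
\textbf{Remark.}
Suppose, as in the construction of \cite{DEP05}, that $\tau$ is isolated
among the period matrices for which three given classes have type
$(1,1)$. Then $\tau_n=\tau$ for large $n$, so $X$ itself is isogenous to
the cube of an elliptic curve with complex multiplication.

\section{A counter-example in dimension four}

\noindent
The dimension matters only in the second case of Lemma~\ref{key}. In
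dimension $4$ a double eigenvalue can have degree $4$ over $\Q$, and this
is a real obstruction. The example below follows Voisin's idea
\cite{Voi04} of ruling out polarizations through the Galois action on the
eigenvalues of an endomorphism.

\begin{prop}
There is a non-algebraic complex torus $X=X_\tau$ of dimension $4$ such
that, for $\tau'$ near $\tau$, the inclusion $NS(X)\subset NS(X_{\tau'})$
forces $\tau'=\tau$.
\end{prop}

\begin{proof}
The Eisenstein polynomial $t^4-2t^2+2$ has roots
$\pm\lambda,\pm\bar\lambda$, where $\lambda^2=1+i$. Let
$\varphi\in M_8(\Z)$ be the direct sum of two copies of its companion
matrix. The eigenspaces $V_\mu$ of $\varphi$ have dimension $2$; write
$x_\mu$ for the component of $x\in\CC^8$ in $V_\mu$. The subspace
$L=V_\lambda\oplus V_{-\bar\lambda}$ is complementary to $\overline L$.
After a permutation of the coordinates it is therefore of the form
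$L(\tau)$, and we put $X=X_\tau$.

The complex alternating forms $E$ with $E(\varphi x,y)=-E(x,\varphi y)$
vanish on $L$, since no two eigenvalues of $\varphi|_L$ add up to zero.
They form a space defined over $\Q$, hence lie in $NS(X)\otimes\CC$. Among
them are the forms $b(x_\mu,y_{-\mu})-b(y_\mu,x_{-\mu})$, where
$\mu\in\{\lambda,-\bar\lambda\}$ and $b$ is any bilinear form on
$V_\mu\times V_{-\mu}$. So $NS(X)\subset NS(X_{\tau'})$ implies
\[ x_\mu\otimes y_{-\mu}=y_\mu\otimes x_{-\mu}
   \quad\text{for all } x,y\in L(\tau'). \]
If $\tau'$ is near $\tau$, then $L(\tau')$ projects onto the plane
$V_\mu$. Given $y$, we can thus choose $x$ with $x_\mu\notin\CC y_\mu$,
and we get $y_{-\mu}=0$. This holds for both values of $\mu$, whence
$L(\tau')=L$.

It remains to see that $X$ is not algebraic. The quadratic extensions
$\Q(\lambda)$ and $\Q(\bar\lambda)$ of $\Q(i)$ are different, because
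$(1+i)(1-i)=2$ is not a square in $\Q(i)$. So some automorphism of
$\Q(\lambda,\bar\lambda)$ fixes $\lambda$ and changes the sign of
$\bar\lambda$. Let $E\in NS(X)$. Applying this automorphism to the
relation $E(V_\lambda,V_{-\bar\lambda})=0$, written in bases defined over
$\Q(\lambda,\bar\lambda)$, gives $E(V_\lambda,V_{\bar\lambda})=0$. The
hermitian form $iE(x,\bar y)$ on $L$ thus vanishes on $V_\lambda$. It is
not definite, so $E$ is not a polarization.
\end{proof}

\end{document}
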